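\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,thmtools,thm-restate}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}

\title{On covers by chubby shortest paths:\\ a short proof with a single-exponential bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatzel and Pilipczuk showed that a graph lying within distance $\rho$ of $k$ of its shortest paths is $(3,12\rho)$-quasi-isometric to a graph of pathwidth $k^{\Oh(k)}$ and maximum degree less than $26k$, and has a distance-$2\rho$ path-partition-decomposition of width $k^{\Oh(k)}$. We give a short, self-contained proof, consisting of one induction and the triangle inequality. It also lowers both $k^{\Oh(k)}$ bounds to $\Oh(k\cdot 3^k)$, the bound obtained for $\rho=0$ by Dumas, Foucaud, Perez, and Todinca.
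\end{abstract}

\section{Introduction}

\emph{Coarse graph theory} treats a graph as a metric space and asks what can be said about it once small distances are ignored; see Georgakopoulos and Papasoglu~\cite{GP}. From this viewpoint, balls of bounded radius take the place of vertices, and graphs are compared by \emph{quasi-isometries}. This paper concerns the coarse form of the following result of Dumas, Foucaud, Perez, and Todinca.

\begin{theorem}[\cite{DFPT}]\label{thm:exact}
If $k$ shortest paths of a graph $G$ together contain all its vertices, then the pathwidth of $G$ is $\Oh(k\cdot 3^k)$.
\end{theorem}

Polynomial bounds have since been found. Baste, De Meyer, Giocanti, Objois, and Picavet~\cite{Baste} obtained $\Oh(k^4)$ for paths that cover all edges. Chen, Foucaud, Hung, Klasing, Lorieau, and Rossmanith~\cite{Chen} obtained $\Oh(k^3)$ in the setting of Theorem~\ref{thm:exact}, by combining the construction of~\cite{DFPT} with a bound on treewidth.

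The coarse form is due to Hatzel and Pilipczuk~\cite{HP}. In their terminology, $G$ is \emph{$(k,\rho)$-geodesic-coverable} if it has shortest paths $P_1,\dots,P_k$ whose union is within distance $\rho$ of each vertex. We give a new proof of their main theorem, in the following sharper form.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $k$ and $\rho$ be positive integers, let $\eta\coloneqq(k+1)\cdot 3^{k+1}$, and let $G$ be a $(k,\rho)$-geodesic-coverable graph. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V(G)$ has a partition $C_1,\dots,C_\ell$ in which each part is covered by at most $\eta$ balls of radius~$2\rho$, and vertices at distance at most $2\rho$ always lie in equal or consecutive parts;
\item $G$ is $(3,2\rho)$-quasi-isometric to a graph of pathwidth at most $2\eta+1$ and maximum degree less than~$6k$.
\end{enumerate}
\end{restatable}

The theorem of~\cite{HP} has $k^{\Oh(k)}$ in place of $\eta$ and $2\eta+1$, $(3,12\rho)$ in place of $(3,2\rho)$, and $26k$ in place of $6k$. It is thus an immediate consequence of Theorem~\ref{thm:main}.

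Like~\cite{DFPT,HP}, we study the layers of a breadth first search (BFS). Hatzel and Pilipczuk reroute every shortest path from the root along $P_1,\dots,P_k$. They then simplify the resulting walks through a hierarchy of scales, sort them into types, and show by a case analysis that walks of equal type and similar length end close together. Both the number of types and the largest scale cost a factor of $k^{\Oh(k)}$.

Our proof needs no rerouting, scales, or types. We keep track of a single inequality. Call a set of vertices a \emph{strand} if the distance between any two of them is, up to an additive error, the difference of their distances from the root. Suppose some paths lead away from the root and start in a common strand. Let $x$ be the startvertex nearest to the root, and say $x$ is close to $P_j$. The vertices that these paths visit close to $P_j$ then form two strands, one on either side of $x$. So the paths fall into three groups: those that avoid the vicinity of $P_j$, and those that last visit it on one side or the other. We recurse on each group with $P_j$ discarded. This covers $G$ by fewer than $3^k$ strands with error $\Oh(k\rho)$, and Theorem~\ref{thm:main} follows by counting.

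Several ingredients come from earlier work. Passing to the last visit to a covering path and branching on the direction are the ideas behind the branching trees of Dumas et al.~\cite{DFPT}. Chen et al.~\cite{Chen} observed that, for $\rho=0$, those trees cover the whole graph by $\Oh(3^k)$ almost shortest paths from the root; Corollary~\ref{cor:strands} is a coarse analogue of their observation. The partition $C_1,\dots,C_\ell$ is the one used in~\cite{HP}, and our quasi-isometry is a variant of a folklore construction, see~\cite{Abrishami,GP,HP}. Our contribution is the induction on strands, which absorbs the errors caused by $\rho>0$ without any further argument.

The better bound carries over to algorithms. Given an $n$-vertex graph $G$ and a partition as in~(i) with $w$ balls per part, the dynamic programs of~\cite{HP} find two numbers in time $n^{\Oh(w)}$: the largest number of vertices pairwise more than $4\rho$ apart, and the smallest number of balls of radius $2\rho$ covering $G$. Our partition comes from a BFS, so on $(k,\rho)$-geodesic-coverable graphs the bound on the running time drops from $n^{k^{\Oh(k)}}$ to $n^{\Oh(k\cdot 3^k)}$. Apart from this remark, we use none of the cited results.

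\section{Preliminaries}

\paragraph{Paths and distances.}
Graphs are finite and unweighted. Each path is traversed from its \emph{startvertex} to its \emph{endvertex}, and the two may coincide. We write $\dist_G$, or just $\dist$, for the distance in $G$. A \emph{geodesic} is a shortest path; distances along it agree with distances in $G$. The \emph{ball} of radius $s$ around $v$ consists of the vertices at distance at most $s$ from $v$. The \emph{diameter} of a vertex set is always measured in $G$.

\paragraph{Decompositions.}
A \emph{path-decomposition} of a graph is a sequence of vertex sets, called \emph{bags}, such that each edge is contained in a bag and each vertex appears in a non-empty interval of bags. The \emph{pathwidth} is the least $w$ for which there is a path-decomposition with bags of size at most $w+1$. In~\cite{HP}, a partition as in Theorem~\ref{thm:main}(i) is called a \emph{distance-$2\rho$ path-partition-decomposition} of width at most $\eta$.

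\paragraph{Quasi-isometries.}
A graph $G$ is \emph{$(m,a)$-quasi-isometric} to a graph $H$ if there is a map $\varphi\colon V(G)\to V(H)$ whose image is within distance $a$ of each vertex of $H$, and which satisfies
\[
\dist_G(u,v)/m-a\;\le\;\dist_H(\varphi(u),\varphi(v))\;\le\; m\cdot\dist_G(u,v)+a
\qquad\text{for all }u,v\in V(G).
\]

\section{Strands}

It is enough to prove Theorem~\ref{thm:main} for each component of $G$: we can then concatenate the partitions in~(i) and take the disjoint union of the graphs in~(ii). So from now on $G$ is connected, and $P_1,\dots,P_k$ are geodesics, not necessarily distinct, whose union is within distance $\rho$ of each vertex.

Partition $V(G)$ into sets $T_1,\dots,T_k$, called \emph{tubes} and possibly empty, so that each vertex of $T_j$ is within distance $\rho$ of $P_j$. For $v\in T_j$, fix a vertex of $P_j$ within distance $\rho$ of $v$ and call it the \emph{anchor} of $v$. The \emph{position} $p(v)$ is the distance from the startvertex of $P_j$ to this anchor. As $P_j$ is a geodesic, the anchors of $u,v\in T_j$ are at distance exactly $|p(u)-p(v)|$. Hence
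\begin{equation}\label{eq:tube}
\bigl|\,\dist(u,v)-|p(u)-p(v)|\,\bigr|\le 2\rho
\qquad\text{whenever $u$ and $v$ lie in the same tube.}
\end{equation}

Fix any root $r\in V(G)$ and let $h(v)\coloneqq\dist(r,v)$ be the \emph{height} of $v$. Then $|h(u)-h(v)|\le\dist(u,v)$ for all $u,v$. A path is \emph{ascending} if the height increases by one at each step. On such a path the last inequality is an equality. Strands are the sets on which it is nearly one.

\begin{definition}
For $\delta\ge0$, a set $S\subseteq V(G)$ is a \emph{$\delta$-strand} if
\[
\dist(u,v)\le|h(u)-h(v)|+\delta\qquad\text{for all }u,v\in S.
\]
\end{definition}

This property is preserved when we shrink $S$ or increase $\delta$. The next lemma is the heart of the proof: ascending paths that start in one strand end in few strands.

\begin{lemma}\label{lem:strands}
Let $\Qq$ be a family of ascending paths that together meet at most $m$ tubes, and whose startvertices form a $\delta$-strand. Then their endvertices can be covered by at most $3^m-1$ sets, each of which is a $(\delta+(6\rho+2)m)$-strand contained in a single tube.
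\end{lemma}

\begin{proof}
We use induction on $m$, for all $\delta$ simultaneously. There is nothing to prove if $\Qq$ is empty, which includes the case $m=0$. Otherwise, among the startvertices of the paths in $\Qq$, let $x$ be one of least height. Let $T$ be the tube containing $x$, and let $Z$ be the set of all vertices of $T$ that lie on paths of $\Qq$. Split $Z$ into
\[
Z^+\coloneqq\{z\in Z\mid p(z)\ge p(x)\}
\qquad\text{and}\qquad
Z^-\coloneqq\{z\in Z\mid p(z)<p(x)\}.
\]

We first show that $Z^+$ and $Z^-$ are $(\delta+6\rho)$-strands. Let $z\in Z$, and let $y$ be the startvertex of a path of $\Qq$ through $z$. This path is ascending, so $\dist(y,z)=h(z)-h(y)$. The startvertices form a $\delta$-strand and $h(x)\le h(y)$, so $\dist(x,y)\le h(y)-h(x)+\delta$. Therefore
\[
h(z)-h(x)\;\le\;\dist(x,z)\;\le\;h(z)-h(x)+\delta .
\]
By~\eqref{eq:tube} applied to $x$ and $z$, we can thus write
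\begin{equation}\label{eq:position}
|p(z)-p(x)|=h(z)-h(x)+e(z),\qquad\text{where }-2\rho\le e(z)\le\delta+2\rho .
\end{equation}
Now let $z,z'$ be both in $Z^+$ or both in $Z^-$. Subtracting their equations~\eqref{eq:position} leaves $\pm(p(z)-p(z'))$ on the left, so
\[
|p(z)-p(z')|\le|h(z)-h(z')|+\delta+4\rho .
\]
Using~\eqref{eq:tube} again, we get $\dist(z,z')\le|h(z)-h(z')|+\delta+6\rho$, as claimed.

The endvertices that lie in $T$ are covered by $Z^+$ and $Z^-$. To cover the others, we form three families of ascending paths. Let $\Qq^0$ consist of the paths of $\Qq$ that avoid $T$. For each path of $\Qq$ that meets $T$ but ends outside it, let $z$ be its last vertex in $T$. Put the part of the path strictly after $z$ into $\Qq^+$ if $z\in Z^+$, and into $\Qq^-$ if $z\in Z^-$.

In each of the three families, the startvertices form a $(\delta+6\rho+2)$-strand. For $\Qq^0$ this is inherited from $\Qq$. For $\Qq^+$ and $\Qq^-$ it follows from the claim above: replacing two vertices by their successors on ascending paths keeps the difference of their heights and adds at most $2$ to their distance. Moreover, each family avoids $T$, and so meets at most $m-1$ tubes. By induction, its endvertices are covered by at most $3^{m-1}-1$ sets, each a $(\delta+(6\rho+2)m)$-strand contained in a single tube. Together with $Z^+$ and $Z^-$, we have used at most $3(3^{m-1}-1)+2=3^m-1$ such sets.
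\end{proof}

\begin{corollary}\label{cor:strands}
$V(G)$ is the union of fewer than $3^k$ sets, each of which is a $(6\rho+2)k$-strand contained in a single tube.
\end{corollary}

\begin{proof}
The geodesics starting at $r$ are ascending, every vertex is the endvertex of one of them, and $\{r\}$ is a $0$-strand. Apply Lemma~\ref{lem:strands} to them with $m=k$.
\end{proof}

Everything so far is valid for $\rho=0$ as well. In that case each of these strands lies on a geodesic, and so has at most $2k+1$ vertices of any given height. Every BFS layer then has fewer than $(2k+1)3^k$ vertices, and taking unions of two consecutive layers as bags reproves Theorem~\ref{thm:exact}.

\section{From strands to coarse pathwidth}

We now cut the tubes into short pieces, which supply both the balls in~(i) and the graph in~(ii). A \emph{cell} is a non-empty set of the form
\[
\bigl\{v\in T_j \bigm| \lfloor p(v)/(2\rho+1)\rfloor=i\bigr\}
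\]
for some $i$ and $j$. The cells partition $V(G)$.

\begin{lemma}\label{lem:cells}
Every cell lies in a ball of radius $2\rho$, and hence has diameter at most $4\rho$. For every integer $t\ge0$, a set of diameter at most $t(2\rho+1)$ meets at most $t+2$ cells of each tube.
\end{lemma}

\begin{proof}
The anchors of the vertices of a cell lie on a path of length at most $2\rho$. The ball of radius $2\rho$ around a middle vertex of this path contains the cell.

If $u$ and $v$ lie in one tube and $\dist(u,v)\le t(2\rho+1)$, then $|p(u)-p(v)|\le(t+1)(2\rho+1)$ by~\eqref{eq:tube}. So the indices $i$ of their cells differ by at most $t+1$.
\end{proof}

It remains to put the pieces together.

\thmMain*

\begin{proof}
\emph{The partition.} For every integer $i$, let
\[
C_i\coloneqq\{v\in V(G)\mid 2\rho(i-1)\le h(v)<2\rho i\},
\]
and let $C_1,\dots,C_\ell$ be the non-empty sets among these. Vertices at distance at most $2\rho$ differ in height by at most $2\rho$, so they lie in equal or consecutive parts. If $S$ is one of the strands from Corollary~\ref{cor:strands}, then $S\cap C_i$ lies in one tube and has diameter at most
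\[
2\rho+(6\rho+2)k\le(3k+1)(2\rho+1).
\]
By Lemma~\ref{lem:cells}, it meets at most $3k+3$ cells. Summing over the strands, we find that
\begin{equation}\label{eq:count}
\text{each $C_i$ meets at most $(3k+3)\cdot3^k=\eta$ cells.}
\end{equation}
Each cell lies in a ball of radius $2\rho$, so~(i) holds.

\smallskip
\emph{The quasi-isometry.} Let $H$ be the graph whose vertices are the cells, two distinct cells being adjacent if they contain vertices at distance at most $2\rho$ in $G$. Obtain $\widehat H$ by subdividing each edge of $H$ into a path of length $2\rho$. Let $\varphi(v)$ be the cell containing $v$. Every vertex of $\widehat H$ is within distance $\rho$ of the image of $\varphi$.

Take $u,v\in V(G)$ and put $q\coloneqq\dist_H(\varphi(u),\varphi(v))$, so that $\dist_{\widehat H}(\varphi(u),\varphi(v))=2\rho q$. Cutting a shortest $u$-$v$-path into pieces of length at most $2\rho$ shows that $q\le\lceil\dist_G(u,v)/(2\rho)\rceil$. Conversely, a path of length $q$ in $H$ consists of $q+1$ cells of diameter at most $4\rho$, with $q$ gaps of length at most $2\rho$ between them. Hence $\dist_G(u,v)\le 6\rho q+4\rho$. These two estimates give
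\[
\dist_G(u,v)/3-2\rho\;\le\;2\rho q\;\le\;\dist_G(u,v)+2\rho ,
\]
so $G$ is $(3,2\rho)$-quasi-isometric to $\widehat H$.

\smallskip
\emph{The degree.} The vertices of $G$ within distance $2\rho$ of a cell $X$ form a set of diameter at most $8\rho$. By Lemma~\ref{lem:cells} with $t=4$, this set meets at most $6k$ cells, and these include $X$ and all its neighbours in $H$. So $X$ has degree less than $6k$. The subdividing vertices have degree $2<6k$.

\smallskip
\emph{The pathwidth.} For $0\le i\le\ell$, let $D_i$ be the set of cells that meet $C_i\cup C_{i+1}$. By~\eqref{eq:count} we have $|D_i|\le2\eta$, and by~(i) every edge of $H$ is contained in some $D_i$. Let $C_a$ and $C_b$ be the first and the last part met by a cell $X$. As $X$ has diameter at most $4\rho$, we have $b\le a+2$. So the bags containing $X$ have indices $a-1,a,b-1,b$, and these form an interval. Thus $D_0,\dots,D_\ell$ is a path-decomposition of $H$.

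Finally, for each edge $XY$ of $H$ in turn, choose a bag $D_i$ containing $X$ and $Y$. Directly after it, insert the bags $D_i\cup\{w,w'\}$, where $ww'$ runs in order through the edges of the path that replaces $XY$. The result is a path-decomposition of $\widehat H$ with bags of size at most $2\eta+2$. This proves~(ii).
\end{proof}

\end{document}
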